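\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Second-order boundary regularity by reflection]
{Second-order boundary regularity for quasilinear elliptic equations:
a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Spadaro and Vuono that
$a(|\nabla u|)^k\nabla u\in W^{1,2}(\Omega)$ for solutions of
$-\dv(a(|\nabla u|)\nabla u)=f$ with zero Dirichlet or Neumann data.
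An explicit chart and a reflection reduce both problems to one interior
estimate. The domain is not approximated, no boundary integral appears, and
no Lipschitz, $C^{1,\alpha}$ or Schauder estimate is used. The proof also
requires less of the boundary and of the source term.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the second-order regularity, up to the boundary,
of solutions to the Dirichlet problem
\begin{equation}\label{Dir}
\begin{cases}
-\dv(a(|\nabla u|)\nabla u)=f &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation}
and to the Neumann problem
\begin{equation}\label{Neu}
\begin{cases}
-\dv(a(|\nabla u|)\nabla u)=f &\text{in }\Omega,\\
\partial u/\partial\nu=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation}
in which $f$ must have mean zero. Throughout, $\Omega\subset\R^n$ is bounded,
$n\ge2$, and $a\in C^1(0,\infty)$ is a positive function with
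\begin{equation}\label{ind}
-1<i_a:=\inf_{t>0}\frac{ta'(t)}{a(t)}\le
s_a:=\sup_{t>0}\frac{ta'(t)}{a(t)}<\infty .
\end{equation}
The model case is the $p$-Laplacian, $a(t)=t^{p-2}$. The notation
$\partial\Omega\in W^2X$ means that, near each boundary point and in suitable
orthogonal coordinates, $\Omega=\{x_n>\psi(x')\}$, where $\psi$ has weak second
derivatives in $X$. Our purpose is to give a simple proof of the following
result.

\begin{theorem}[Spadaro and Vuono {\cite[Theorem 1.1]{SV}}]\label{thmSV}
Let $\Omega$ be a bounded Lipschitz domain. Suppose that
\[
\begin{cases}
\partial\Omega\in W^2L^{n-1,1},\quad f\in W^{1,1}(\Omega)\cap L^{n,1}(\Omega)
 &\text{if }n\ge3,\\
\partial\Omega\in W^2L\log L,\quad f\in W^{1,1}(\Omega)\cap L^{q}(\Omega),\ q>2,
 &\text{if }n=2,
\end{cases}
\]
that $a$ satisfies \eqref{ind}, and that
\begin{equation}\label{range}
\begin{cases}
k>\frac{s_a-1}{2s_a} &\text{if }0\le i_a<s_a,\\[2pt]
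k<\frac{i_a-1}{2i_a} &\text{if }i_a<s_a\le0,\\[2pt]
\frac{s_a-1}{2s_a}<k<\frac{i_a-1}{2i_a} &\text{if }i_a<0<s_a.
\end{cases}
\end{equation}
Then $a(|\nabla u|)^k\nabla u\in W^{1,2}(\Omega)$ for every weak solution $u$
of \eqref{Dir} or \eqref{Neu}.
\end{theorem}

Each line of \eqref{range} says that $a^{2k-1}$ satisfies \eqref{ind} as well.
It is easier to work with an arbitrary function $c$ having this property. Set
\[
\theta(t)=
\begin{cases}
t^{n-1}&\text{if }n\ge3,\\
t\log(e+t)&\text{if }n=2,
\end{cases}
\qquad\qquad \Theta(t)=t\,\theta(t).
\]
The Orlicz spaces $L^\theta$ and $L^\Theta$ are $L^{n-1}$ and $L^n$ if $n\ge3$,
and $L\log L$ and $L^2\log L$ if $n=2$. We shall prove the following statement,
which contains Theorem~\ref{thmSV}.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded $C^1$ domain with $\partial\Omega\in W^2L^\theta$, and
let $f\in W^{1,1}(\Omega)\cap L^\Theta(\Omega)$. Let $a,c\in C^1(0,\infty)$ be
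positive functions, both satisfying \eqref{ind}. Then every weak solution $u$
of \eqref{Dir} or \eqref{Neu} satisfies
\[
\sqrt{a(|\nabla u|)\,c(|\nabla u|)}\;\nabla u\in W^{1,2}(\Omega).
\]
\end{theorem}

\begin{remark}
If $s_a<1$, the choice $c=1/a$ gives $u\in W^{2,2}(\Omega)$. For the
$p$-Laplacian we get $|\nabla u|^{\alpha-1}\nabla u\in W^{1,2}(\Omega)$ for all
$\alpha>(p-1)/2$, which is the sharp range \cite[Remark 1.4]{MMS}. The paper
\cite{SV} also contains separate theorems on convex domains, which we do not
consider.
\end{remark}

The integrability of $a(|\nabla u|)^{-\beta}$ on sets where $f$ stays away from
zero, obtained in \cite[Theorem 1.7]{SV}, follows from Theorem~\ref{main}
without any further approximation.

\begin{corollary}\label{cor}
Let $\Omega,f,a,u$ be as in Theorem~\ref{main}. Then $f=0$ a.e.\ in
$\{\nabla u=0\}$, and
\[
\int_{\{\nabla u\ne0\}}\frac{f^2}{a(|\nabla u|)^{\beta}}\,dx<\infty
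\qquad\text{if }\ (1-\beta)i_a>-1\ \text{ and }\ (1-\beta)s_a>-1 .
\]
\end{corollary}

Let us place these statements in the literature. The case $k=1$ is due to
Cianchi and Maz'ya \cite{CM18}, who need only $f\in L^2$. It was extended to
anisotropic operators in \cite{ACCFM} and to Sobolev coefficients in \cite{MPZ}.
Weighted interior estimates for the $p$-Laplacian with a differentiable source
go back to Damascelli and Sciunzi \cite{DS}. They were carried to the boundary of
$C^3$ domains in \cite{MMS}, and global estimates for systems are in \cite{SSV}.
Karppinen and Sarsa \cite{KS} study the interior regularity of fields defined by
a second Orlicz function, under a Cordes-type condition. For sources in critical
Besov spaces, see the recent paper \cite{Kim}.

The proof in \cite{SV} starts from an integral inequality on smooth domains,
whose boundary terms are handled by a curvature identity and an isocapacitary
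trace inequality. It then removes three regularizations in turn: of the operator,
of the domain and of the source. This requires smooth approximating domains with
controlled curvature, $C^3(\overline\Omega)$ regularity of the approximate
solutions, the global gradient bound of \cite{CM11}, and the $C^{1,\alpha}$
estimates of \cite{Lie}.

We use none of these tools, nor the case $k=1$. Apart from basic Sobolev space
theory and difference quotients, we need only the Hardy--Littlewood maximal
theorem and, if $n=2$, Trudinger's inequality. The argument rests on three
observations.
\begin{enumerate}
\item The boundary can be flattened by an explicit map that preserves the normal
direction and has second derivatives in $L^\Theta$. Odd or even reflection then
produces an interior equation whose coefficients have gradient in $L^\Theta$.
\item If the differentiated equation is tested with $c(|\nabla u|)\nabla u$, the
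leading term is $\tr(\mathsf AH\mathsf CH)$, where $H$ is the Hessian and
$\mathsf A,\mathsf C$ are positive matrices. This is a square, so there are no
cases to distinguish.
\item Where $|\nabla u|$ is small, the test field is bounded and can be paired
with $\nabla f$. Where $|\nabla u|$ is large, $f$ enters just as the derivatives of
the coefficients do, and is absorbed together with them. This replaces the
gradient bound.
\end{enumerate}

Several ingredients are borrowed. With $c(t)=(\varepsilon+t^2)^{-\alpha/2}$, the
test field is that of \cite{SV}, and it descends from \cite{DS}. When $c=a$, the
combination of identity \eqref{divcurl} below with a trace inequality for
products of symmetric matrices is the approach of Guarnotta and Mosconi
\cite{GM}; see also \cite{ACCFM}. Miao, Peng and Zhou \cite{MPZ} work with the
square root of a $W^{1,n}$ coefficient matrix and absorb its derivatives by
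Sobolev's inequality, as we do. Mollifying a graph at a scale proportional to
the distance from it is a classical device. So is reflection in a chart that
preserves the normal; see for instance \cite{AE,DP,Faz}.

\medskip
\textbf{Organization.} Section~\ref{S2} fixes the function spaces and the meaning
of a solution. The chart and the reflection are in Section~\ref{S3}, and the
interior estimate is in Section~\ref{S4}. The two theorems are proved in
Section~\ref{S5} and the corollary in Section~\ref{S6}.

\section{Function spaces and weak solutions}\label{S2}

We write $U_r$ for the open ball of radius $r$ centered at $0\in\R^n$, and
$U_r^+=U_r\cap\{y_n>0\}$. Matrices carry the Frobenius norm, and
$(DV)_{ij}=\partial_jV_i$ for a vector field $V$.

\subsection{Orlicz--Sobolev spaces}
Let $0<\delta<1$. A continuous, piecewise $C^1$ function
$\gamma:(0,\infty)\to(0,\infty)$ will be called \emph{$\delta$-admissible} if
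\[
\gamma(1)=1,\qquad \delta\le1+\frac{t\gamma'(t)}{\gamma(t)}\le\frac1\delta .
\]
At a corner, $\gamma'$ means the right derivative. The function $t\gamma(t)$ is
then strictly increasing, and
\begin{equation}\label{growth}
\min\{t^\delta,t^{1/\delta}\}\le t\gamma(t)\le\max\{t^\delta,t^{1/\delta}\}.
\end{equation}
Hence $T_\gamma(\xi):=\gamma(|\xi|)\xi$, with $T_\gamma(0)=0$, is a homeomorphism
of $\R^n$. For $\xi\neq0$ the matrix
$DT_\gamma(\xi)=\gamma(|\xi|)I+\gamma'(|\xi|)\,\xi\otimes\xi/|\xi|$ is symmetric,
and
\begin{equation}\label{ell}
\delta\,\gamma(|\xi|)\,I\le DT_\gamma(\xi)\le\delta^{-1}\gamma(|\xi|)\,I .
\end{equation}
After multiplying $a$, $c$ and $f$ by constants, we may assume that $a$ and $c$
are $\delta$-admissible for all small $\delta$. The same is then true of
\[
g:=\sqrt{ac}\,.
\]

Let $B(t)=\int_0^ta(s)s\,ds$. The function $\xi\mapsto B(|\xi|)$ is strictly
convex with gradient $T_a$, and $a(t)t^2\le B(2t)\le 2^{1+1/\delta}B(t)$. For a
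bounded open set $G$, the space $W^{1,B}(G)$ consists of the weakly
differentiable $w$ with $B(|w|)+B(|\nabla w|)\in L^1(G)$. The subspace
$W^{1,B}_0(G)$ consists of those $w$ whose extension by zero is weakly
differentiable in $\R^n$. By \eqref{growth},
\begin{equation}\label{coerc}
B(t)\ge (t^p-1)/p,\qquad p:=1+\delta,
\end{equation}
so that $W^{1,B}\subset W^{1,p}$. A compactly supported $w\in W^{1,1}$ belongs to
$W^{1,B}$ as soon as $B(|\nabla w|)\in L^1$, as one sees by integrating along
lines and using Jensen's inequality.

We give $L^\Theta$ the Luxemburg norm. By Jensen's inequality, mollification
does not increase it. Since $\Theta$ is doubling, $\|m\|_{L^\Theta(U_r)}\to0$ as
$r\to0$ for each $m\in L^\Theta$. Note also that $L^\Theta\subset L^n$.

\subsection{Weak solutions}
A weak solution of \eqref{Neu} is a function $u\in W^{1,B}(\Omega)$ such that
\[
\int_\Omega T_a(\nabla u)\cdot\nabla\varphi\,dx=\int_\Omega f\varphi\,dx
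\qquad\text{for all }\varphi\in W^{1,B}(\Omega).
\]
For \eqref{Dir}, both $u$ and $\varphi$ are taken in $W_0^{1,B}(\Omega)$.

We also need a version of the equation with coefficients. In a ball $U$, let $P$
be a continuous field of symmetric matrices with
\begin{equation}\label{P}
\delta I\le P\le\delta^{-1}I,\qquad\text{and put}\quad J=1/\det P .
\end{equation}
Given $F\in L^n(U)$, we say that $v\in W^{1,B}(U)$ solves
\begin{equation}\label{eq}
-\dv V=F,\qquad V:=JP\,T_a(P\nabla v),
\end{equation}
if $\int_UV\cdot\nabla\varphi=\int_UF\varphi$ for all $\varphi\in W^{1,B}(U)$ with
compact support in $U$.

\section{Preliminary results}\label{S3}

The space $L^\Theta$ enters through the following standard inequality.

\begin{lemma}\label{mult}
If $m\in L^\Theta(U_1)$ and $\varphi\in W_0^{1,2}(U_1)$, then
$\|m\varphi\|_2\le C(n)\|m\|_{L^\Theta}\|\nabla\varphi\|_2$.
\end{lemma}

\begin{proof}
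For $n\ge3$, combine the inequalities of H\"older and Sobolev. For $n=2$,
normalize $\|m\|_{L^\Theta}=\|\nabla\varphi\|_2=1$. Trudinger's inequality
\cite[Theorem 7.15]{GT} states that $\int_{U_1}e^{\kappa\varphi^2}\le C$ for
absolute constants $\kappa,C>0$. Now integrate Young's inequality
$\kappa m^2\varphi^2\le m^2\log(1+m^2)+e^{\kappa\varphi^2}$.
\end{proof}

In the rest of this section, $\Omega$, $f$ and $u$ are as in Theorem~\ref{main}.

\begin{lemma}\label{chart}
For every $x_0\in\partial\Omega$ there are $R>0$ and a $C^1$ diffeomorphism $\Phi$
from a neighborhood of $\overline{U_R}$ onto an open set, with $\Phi(0)=x_0$, such
that
\begin{enumerate}
\item[(i)] $\Phi(U_R^+)=\Omega\cap\Phi(U_R)$;
\item[(ii)] $\partial_i\Phi\cdot\partial_n\Phi=0$ on $\{y_n=0\}$ for every $i<n$;
\item[(iii)] $\Phi$ has weak second derivatives in $L^\Theta(U_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
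We may assume that $x_0=0$ and that $\Omega=\{x_n>\psi(x')\}$ near $0$. After
multiplication by a cut-off function, $\psi\in C^1_c(\R^{n-1})$, and
$h:=|D^2\psi|$ satisfies $\int\theta(h)<\infty$. Fix an even
$\rho\in C_c^\infty(\R^{n-1})$, supported in the unit ball, with $\int\rho=1$.
Writing $y=(y',t)$, define
\[
\Phi(y',t)=(y',t)+\int_{\R^{n-1}}\psi(y'-tz)\,K(z)\,dz,
\qquad K=(-\nabla\rho,\rho).
\]
This map is $C^1$ in $\R^n$. Since $\int K=e_n$ and $\int z_iK=e_i$ for $i<n$,
\[
\Phi(y',0)=(y',\psi(y')),\qquad \partial_t\Phi(y',0)=(-\nabla\psi(y'),1).
\]
This proves (ii) and shows that $D\Phi(0)$ is invertible, so $\Phi$ is a
diffeomorphism near $0$. On $\{t=0\}$, the $C^1$ function
$\Phi_n-\psi(\Phi_1,\dots,\Phi_{n-1})$ vanishes and has $t$-derivative
$1+|\nabla\psi|^2$. It therefore has the sign of $t$ near $0$, which gives (i) for
small $R$.

Let $h_t(y')$ be the mean of $h$ over the ball with center $y'$ and radius $t>0$,
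and let $\mathcal Mh=\sup_{t>0}h_t$. By Fubini's theorem, $\Phi\in W^{2,1}_\loc$
and $|D^2\Phi(y',t)|\le Ch_{|t|}(y')$. Jensen's inequality gives
$\theta(h_t(y'))\le Ct^{1-n}$. Thus $h_t(y')>\lambda>0$ is possible only if
$\lambda<\mathcal Mh(y')$ and $t\le C\theta(\lambda)^{-1/(n-1)}$. In every
dimension $\Theta'\le C\theta$ and $\theta(\lambda)^{1-1/(n-1)}=\lambda^{n-2}$, so
\begin{align*}
\int_0^\infty\Theta(h_t(y'))\,dt
&=\int_0^\infty\Theta'(\lambda)\,\bigl|\{t>0:h_t(y')>\lambda\}\bigr|\,d\lambda\\
&\le C\int_0^{\mathcal Mh(y')}\lambda^{n-2}\,d\lambda
\le C\,\mathcal Mh(y')^{n-1}.
\end{align*}
The operator $\mathcal M$ is bounded on $L^{n-1}$ if $n\ge3$, and it maps compactly
supported functions in $L\log L$ into $L^1_\loc$
\cite[Chapter I, \S1 and \S5.2]{St70}. Hence the right-hand side is locally
integrable in $y'$, and (iii) follows.
\end{proof}

In $\overline{U_R^+}$ we now set
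\[
P=(D\Phi^TD\Phi)^{-1/2},\qquad Q=D\Phi\,P,\qquad v=u\circ\Phi,\qquad
F=J\,(f\circ\Phi),
\]
where $J=1/\det P=|\det D\Phi|$. The fields $P,Q,J$ are smooth functions of
$D\Phi$, so they are continuous and have gradients in $L^\Theta$. Condition
\eqref{P} holds after decreasing $\delta$. The matrix $Q$ is orthogonal, and
\begin{equation}\label{rot}
(\nabla u)\circ\Phi=Q\,P\nabla v .
\end{equation}
Let $\mathcal R=\operatorname{diag}(1,\dots,1,-1)$. Put $\sigma=-1$ for problem
\eqref{Dir} and $\sigma=1$ for problem \eqref{Neu}, and extend $v,F,P$ to $U_R$ by
\[
v(\mathcal Ry)=\sigma v(y),\qquad F(\mathcal Ry)=\sigma F(y),\qquad
P(\mathcal Ry)=\mathcal RP(y)\mathcal R\qquad(y_n>0).
\]

\begin{lemma}\label{reflect}
The extended field $P$ is continuous and weakly differentiable in $U_R$, and
$|DP|\in L^\Theta(U_R)$. Moreover $F\in BV(U_R)\cap L^\Theta(U_R)$, and
$v\in W^{1,B}(U_R)$ solves \eqref{eq} in $U_R$.
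\end{lemma}

\begin{proof}
By Lemma~\ref{chart}(ii), on $\{y_n=0\}$ the matrix $D\Phi^TD\Phi$ commutes with
$\mathcal R$, and hence so does $P$. The two halves of $P$ therefore match
continuously, which proves the first assertion. Clearly $F\in L^\Theta(U_R)$. Since
$\nabla J$ and $f\circ\Phi$ lie in $L^2$, the product rule gives
$F\in W^{1,1}(U_R^+)$. Its jump across $\{y_n=0\}$ is integrable by the trace
theorem, so $F\in BV(U_R)$. Also $v\in W^{1,B}(U_R)$, because $v$ has zero trace on
$\{y_n=0\}$ when $\sigma=-1$.

Let $\varphi\in W^{1,B}(U_R)$ have compact support, and put
$\tilde\varphi=\varphi+\sigma\,\varphi\circ\mathcal R$. The field $V$ in \eqref{eq}
satisfies $V(\mathcal Ry)=\sigma\mathcal RV(y)$. Consequently
\[
\int_{U_R}(V\cdot\nabla\varphi-F\varphi)
=\int_{U_R^+}(V\cdot\nabla\tilde\varphi-F\tilde\varphi)
=\int_\Omega\bigl(T_a(\nabla u)\cdot\nabla w-fw\bigr),
\]
where $w=\tilde\varphi\circ\Phi^{-1}$ is extended by zero, and we have used
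\eqref{rot} for both $u$ and $w$. Now $w\in W^{1,B}(\Omega)$. If $\sigma=-1$, then
$\tilde\varphi$ is odd, so $w\in W_0^{1,B}(\Omega)$. In either case the last
integral vanishes.
\end{proof}

\section{A local integral inequality}\label{S4}

We prove the interior estimate for regular data. Its constants do not depend on
that regularity.

\begin{theorem}\label{apriori}
There is $\varepsilon_0=\varepsilon_0(n,\delta)>0$ with the following property.
Let $a,c$ be $\delta$-admissible and constant near $0$ and near $\infty$. Let
$U=U_r$ with $r\le1$, let $P$ and $F$ be smooth in $\overline U$, and assume
\eqref{P} and
\begin{equation}\label{small}
\|m\|_{L^\Theta(U)}\le\varepsilon_0,\qquad m:=|DP|+|F|.
\end{equation}
If $v\in W^{1,2}(U)$ solves \eqref{eq}, then for every open set $U'\Subset U$
\[
\|T_g(P\nabla v)\|_{W^{1,2}(U')}^2\le
C(n,\delta,U,U')\Bigl(\|\nabla F\|_{L^1(U)}
+\bigl(1+\|\nabla v\|_{L^1(U)}\bigr)^{2/\delta}\Bigr).
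\]
\end{theorem}

\begin{proof}
Since $a$ lies between two positive constants, \eqref{ell} shows that
$J(y)P(y)T_a(P(y)z)$ is Lipschitz and strongly monotone in $z$. It is also
Lipschitz in $y$, with constant $C|z|$. Test the equation with
$\Delta_{-\tau}(\zeta^2\Delta_\tau v)$, where $\Delta_\tau$ is a difference quotient
and $\zeta\in C_c^\infty(U)$. As for linear equations \cite[Theorem 8.8]{GT}, this
bounds $\|\zeta\Delta_\tau\nabla v\|_2$ uniformly in $\tau$. Thus
$v\in W^{2,2}_\loc(U)$. We use this fact only qualitatively.

Put $H=D^2v$ and $\xi=P\nabla v$, and consider the fields
\[
V=JP\,T_a(\xi),\qquad W=P\,T_c(\xi),\qquad Z=T_g(\xi).
\]
They belong to $W^{1,2}_\loc(U)$ and can be differentiated by the chain rule.
Corners of $a$ and $c$ do not matter, because $\nabla|\xi|=0$ a.e.\ on each level set
of $|\xi|$. From now on $a,c,g$ are evaluated at $|\xi|$. Fix $\eta\in C^1_c(U)$ with
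$0\le\eta\le1$, and set
\[
S=\eta\,g\,|H|,\qquad \Lambda=(m\eta+|\nabla\eta|)\,|Z| .
\]
Both functions are in $L^2(U)$. Our starting point is the identity
\begin{equation}\label{divcurl}
\int_U\tr\bigl(DV\,D(\eta^2W)\bigr)=\int_U\dv V\,\dv(\eta^2W)
=-\int_UF\dv(\eta^2W).
\end{equation}
The first equality follows from two integrations by parts when $\eta^2W$ is
replaced by a field in $C_c^\infty(U)$, and then by density. In Steps 1 and 2, all
constants depend only on $n$ and $\delta$.

\smallskip
\textit{Step 1: the left-hand side.}
We have $D\xi=PH+O(m|\xi|)$. By \eqref{ell},
\begin{equation}\label{DZ}
DV=\mathsf AH+O(ma|\xi|),\qquad DW=\mathsf CH+O(mc|\xi|),\qquad
|D(\eta Z)|\le C(S+\Lambda).
\end{equation}
Here $\mathsf A=JP\,DT_a(\xi)P$ and $\mathsf C=P\,DT_c(\xi)P$ are symmetric, with
eigenvalues comparable to $a$ and to $c$, respectively. Since $H$ is symmetric,
\[
\tr(\mathsf AH\mathsf CH)=|\mathsf A^{1/2}H\mathsf C^{1/2}|^2
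\ge C^{-1}ac\,|H|^2 .
\]
As $ac=g^2$ and $g|\xi|=|Z|$, it follows that
\begin{equation}\label{lhs}
\tr\bigl(DV\,D(\eta^2W)\bigr)\ge C^{-1}S^2-C\Lambda(S+\Lambda).
\end{equation}

\smallskip
\textit{Step 2: the right-hand side.}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Write $W=W_0+W_1$, where $W_0=\chi(|\xi|)W$. By \eqref{growth},
$|W_0|\le C$, so
\begin{equation}\label{low}
\Bigl|\int_UF\dv(\eta^2W_0)\Bigr|=\Bigl|\int_U\eta^2\,\nabla F\cdot W_0\Bigr|
\le C\|\nabla F\|_1 .
\end{equation}
Both $W_1$ and $DW_1$ vanish a.e.\ in $\{|\xi|\le1\}$. In $\{|\xi|>1\}$ we have
$|W_1|\le Cc|\xi|$ and $|DW_1|\le Cc(|H|+m|\xi|)$. There we also have $a|\xi|\ge1$,
and hence $|F|\le ma|\xi|$. Therefore
\begin{equation}\label{high}
\begin{split}
|F\dv(\eta^2W_1)|
&\le C\,ma|\xi|\;\eta c\,\bigl(\eta|H|+(m\eta+|\nabla\eta|)|\xi|\bigr)\\
&=C\,m\eta|Z|\,(S+\Lambda)\le C\Lambda(S+\Lambda).
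\end{split}
\end{equation}
Inserting \eqref{lhs}--\eqref{high} into \eqref{divcurl} and using Young's
inequality, we get $\|S\|_2^2\le C(\|\Lambda\|_2^2+\|\nabla F\|_1)$. By \eqref{DZ},
\[
\|D(\eta Z)\|_2^2\le C\bigl(\|m\,\eta Z\|_2^2+\|\,|\nabla\eta|Z\|_2^2
+\|\nabla F\|_1\bigr).
\]
Lemma~\ref{mult} gives $\|m\,\eta Z\|_2\le C\varepsilon_0\|D(\eta Z)\|_2$. We choose
$\varepsilon_0(n,\delta)$ so small that this term can be absorbed:
\begin{equation}\label{cacc}
\|D(\eta Z)\|_2^2\le C\bigl(\|\,|\nabla\eta|Z\|_2^2+\|\nabla F\|_1\bigr).
\end{equation}

\smallskip
\textit{Step 3: the cut-off term.}
Constants may now depend on $U$ and $U'$. Take $\eta=\zeta^N$, where $N=2n/\delta$
and $\zeta\in C_c^\infty(U)$ satisfies $0\le\zeta\le1$ and $\zeta=1$ in $U'$. By
\eqref{growth}, $|Z|^\delta\le1+|\xi|$, so
\[
|\nabla\eta|\,|Z|\le C|\eta Z|^{1-\frac1N}|Z|^{\frac1N}
\le C|\eta Z|^{1-\frac1N}(1+|\nabla v|)^{\frac1{2n}} .
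\]
Apply H\"older's inequality with $\frac12=\frac{n-1}{2n}+\frac1{2n}$, and then the
embedding $W_0^{1,2}(U)\subset L^{2n/(n-1)}(U)$. This yields
\[
\|\,|\nabla\eta|Z\|_2\le C\|D(\eta Z)\|_2^{1-\frac1N}
\bigl(1+\|\nabla v\|_1\bigr)^{\frac1{2n}} .
\]
By Young's inequality, \eqref{cacc} now gives
$\|D(\eta Z)\|_2^2\le C\|\nabla F\|_1+C(1+\|\nabla v\|_1)^{2/\delta}$. Poincar\'e's
inequality for $\eta Z$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{S5}

One approximation, in a fixed ball, removes all the extra assumptions of
Theorem~\ref{apriori}.

\begin{proposition}\label{interior}
Let $a,c\in C^1(0,\infty)$ be $\delta$-admissible. Let $P$ be continuous, symmetric
and weakly differentiable in $U_R$, with \eqref{P} and $|DP|\in L^\Theta(U_R)$. Let
$F\in BV(U_R)\cap L^\Theta(U_R)$. If $v\in W^{1,B}(U_R)$ solves \eqref{eq}, then
$T_g(P\nabla v)$ is of class $W^{1,2}$ in a neighborhood of the origin.
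\end{proposition}

\begin{proof}
\textit{Step 1: the approximate problems.}
Choose $r<\min\{1,R/2\}$ such that
$\|\,|DP|+|F|\,\|_{L^\Theta(U_{2r})}\le\varepsilon_0$, and put $U=U_r$. For $j\ge2$,
let $P_j,F_j,w_j$ be standard mollifications of $P,F,v$ at scale $r/j$. In $U$, the
pair $P_j,F_j$ satisfies \eqref{P} and \eqref{small}, and $\|\nabla F_j\|_1$ is at
most the total variation of $F$ in $U_R$. Moreover $P_j\to P$ uniformly, $F_j\to F$
in $L^n$, $w_j\to v$ in $W^{1,p}$, and $\nabla w_j\to\nabla v$ a.e. Set
\[
M_j=j+\|P_j\nabla w_j\|_{L^\infty(U)},\qquad
\pi_j(t)=\min\{\max\{t,1/j\},M_j\}.
\]
The functions $a_j=a\circ\pi_j$, $c_j=c\circ\pi_j$ and $g_j=g\circ\pi_j$ are
$\delta$-admissible and constant near $0$ and near $\infty$. Let
$B_j(t)=\int_0^ta_j(s)s\,ds$. Since $\pi_j(t)=t$ on $[1/j,M_j]$, \eqref{growth} gives
\begin{equation}\label{close}
|B_j(t)-B(t)|\le j^{-1},\qquad |tg_j(t)-tg(t)|\le j^{-\delta}
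\qquad\text{for }0< t\le M_j .
\end{equation}

With $J_j=1/\det P_j$, define
\[
E(w)=\int_U\bigl(JB(|P\nabla w|)-Fw\bigr),\qquad
E_j(w)=\int_U\bigl(J_jB_j(|P_j\nabla w|)-F_jw\bigr).
\]
The convex functional $E_j$ has quadratic growth, so it has a minimizer $v_j$ in
$w_j+W_0^{1,2}(U)$. This minimizer solves \eqref{eq} with data $a_j,P_j,F_j$.

By Jensen's inequality, $B(|P_j\nabla w_j|)$ is at most a constant times the
mollification of $B(|\nabla v|)\in L^1$. These functions are therefore
equi-integrable in $U$, and Vitali's theorem and \eqref{close} yield
\begin{equation}\label{energy}
E_j(v_j)\le E_j(w_j)\longrightarrow E(v).
\end{equation}
Each $B_j$ satisfies \eqref{coerc}, and $|\int_UF_jv_j|\le C(1+\|\nabla v_j\|_1)$ by
the inequalities of H\"older and Sobolev. Hence $(v_j)$ is bounded in $W^{1,p}(U)$.
Along a subsequence, it converges weakly to some $\bar v\in v+W_0^{1,p}(U)$.

\smallskip
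\textit{Step 2: passage to the limit.}
Put $\xi_j=P_j\nabla v_j$. By Theorem~\ref{apriori}, the fields $Z_j=T_{g_j}(\xi_j)$
are bounded in $W^{1,2}(U')$ for each $U'\Subset U$. By Rellich's theorem, a further
subsequence converges a.e.\ in $U$ to some $Z\in W^{1,2}_\loc(U)$. At each point of
convergence, $(\xi_j)$ is bounded by \eqref{growth}. So \eqref{close} gives
$T_g(\xi_j)\to Z$, that is, $\xi_j\to T_g^{-1}(Z)$. Thus $\nabla v_j$ converges a.e.,
necessarily to its weak limit $\nabla\bar v$, and
\[
T_g(P\nabla\bar v)=Z\in W^{1,2}_\loc(U).
\]

\smallskip
\textit{Step 3: identification of the limit.}
Since $\int_UF_jv_j\to\int_UF\bar v$, Fatou's lemma, \eqref{close} and \eqref{energy}
give $E(\bar v)\le E(v)$. In particular $B(|\nabla\bar v|)\in L^1(U)$. So $\bar v-v$,
extended by zero, is a test function for \eqref{eq} in $U_R$. Using it, and writing
$\xi=P\nabla v$ and $\bar\xi=P\nabla\bar v$, we find
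\[
0\ge E(\bar v)-E(v)
=\int_UJ\,\bigl(B(|\bar\xi|)-B(|\xi|)-T_a(\xi)\cdot(\bar\xi-\xi)\bigr).
\]
Strict convexity forces $\bar\xi=\xi$ a.e., and so $T_g(P\nabla v)=Z$ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\overline\Omega$ is compact, it suffices to show that each
$x_0\in\overline\Omega$ has a neighborhood $G$ with
$T_g(\nabla u)\in W^{1,2}(\Omega\cap G)$. If $x_0\in\Omega$, this is
Proposition~\ref{interior} with $P=I$, after a translation.

If $x_0\in\partial\Omega$, take $\Phi,P,Q,v$ from Section~\ref{S3}. By
Lemma~\ref{reflect} and Proposition~\ref{interior}, $Z=T_g(P\nabla v)$ belongs to
$W^{1,2}(U_{2r})$ for some small $r>0$. Since $Q$ is orthogonal, \eqref{rot} gives
\[
T_g(\nabla u)\circ\Phi=QZ\qquad\text{in }U_r^+ .
\]
We know that $|DQ|\in L^\Theta(U_R^+)$. Lemma~\ref{mult}, applied to $|Z|$ times a
cut-off function, shows that $|DQ|\,|Z|\in L^2(U_r^+)$. Hence
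$QZ\in W^{1,2}(U_r^+)$. As $\Phi$ is a $C^1$ diffeomorphism, we can take
$G=\Phi(U_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSV}]
A function of $d$ variables with gradient in $L^{d,1}$ has a continuous
representative; see \cite{St81} for $d\ge2$, while for $d=1$ this is absolute
continuity. Applied to the first derivatives of the functions describing
$\partial\Omega$, this shows that $\Omega$ is a $C^1$ domain. Moreover
$\partial\Omega\in W^2L^\theta$ and $f\in L^\Theta(\Omega)$, because
$L^{d,1}\subset L^d$ and $L^q(\Omega)\subset L^2\log L(\Omega)$ for $q>2$.

Take $c=a^{2k-1}$, so that $\sqrt{ac}=a^k$. Then $tc'(t)/c(t)$ lies between
$(2k-1)i_a$ and $(2k-1)s_a$. By \eqref{range}, both numbers exceed $-1$. Hence $c$
satisfies \eqref{ind}, and Theorem~\ref{main} applies.
\end{proof}

\section{Integrability of the inverse of the weight}\label{S6}

\begin{proof}[Proof of Corollary~\ref{cor}]
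The assumption on $\beta$ says that $c=a^{1-\beta}$ satisfies \eqref{ind}. Apply
Theorem~\ref{main} to the pairs $(a,a)$ and $(a,c)$. It shows that $V=T_a(\nabla u)$
and $Z=T_g(\nabla u)$ belong to $W^{1,2}(\Omega)$. In particular $f=-\dv V$ a.e., and
$DV=0$ a.e.\ in $\{V=0\}=\{\nabla u=0\}$. This proves the first claim.

Next, $V=\Psi(Z)$, where $\Psi=T_a\circ T_g^{-1}$ is $C^1$ in $\R^n\setminus\{0\}$. On
each compact annulus, $\Psi$ agrees with a map in $C_c^1(\R^n)$. By the locality of
weak derivatives, $DV=D\Psi(Z)DZ$ a.e.\ in $\{\nabla u\ne0\}$. There \eqref{ell} gives
$|f|\le C(a/g)|DZ|$, with $a$ and $g$ evaluated at $|\nabla u|$. Since
$g^2/a^2=a^{-\beta}$, we conclude that $f^2a^{-\beta}\le C|DZ|^2$, which is integrable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} V. Adolfsson and L. Escauriaza,
\emph{$C^{1,\alpha}$ domains and unique continuation at the boundary},
Comm. Pure Appl. Math. \textbf{50} (1997), 935--969.

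\bibitem{ACCFM} C. A. Antonini, A. Cianchi, G. Ciraolo, A. Farina and V. Maz'ya,
\emph{Global second-order estimates in anisotropic elliptic problems},
arXiv:2307.03052.

\bibitem{CM11} A. Cianchi and V. Maz'ya,
\emph{Global Lipschitz regularity for a class of quasilinear elliptic equations},
Comm. Partial Differential Equations \textbf{36} (2011), 100--133.

\bibitem{CM18} A. Cianchi and V. Maz'ya,
\emph{Second-order two-sided estimates in nonlinear elliptic problems},
Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem{DS} L. Damascelli and B. Sciunzi,
\emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace
equations}, J. Differential Equations \textbf{206} (2004), 483--515.

\bibitem{DP} C. De Filippis and M. Piccinini,
\emph{Borderline global regularity for nonuniformly elliptic systems},
arXiv:2206.15330.

\bibitem{Faz} S. Fazliani,
\emph{Hausdorff measure bound for the nodal sets of Neumann Laplace eigenfunctions},
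arXiv:2311.09686.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Springer, Berlin, 2001.

\bibitem{GM} U. Guarnotta and S. Mosconi,
\emph{A general notion of uniform ellipticity and the regularity of the stress field
for elliptic equations in divergence form}, arXiv:2105.12546.

\bibitem{KS} A. Karppinen and S. Sarsa,
\emph{Local second order regularity of solutions to elliptic Orlicz--Laplace equation},
arXiv:2308.04038.

\bibitem{Kim} S. Kim,
\emph{Sharp source thresholds and higher-order Sobolev regularity for degenerate
elliptic equations}, arXiv:2612.09698.

\bibitem{Lie} G. M. Lieberman,
\emph{The natural generalization of the natural conditions of Ladyzhenskaya and
Ural'tseva for elliptic equations},
Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

\bibitem{MPZ} Q. Miao, F. Peng and Y. Zhou,
\emph{A global second order Sobolev regularity for $p$-Laplacian type equations with
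variable coefficients in bounded domains}, arXiv:2207.06143.

\bibitem{MMS} L. Montoro, L. Muglia and B. Sciunzi,
\emph{Optimal second order boundary regularity for solutions to $p$-Laplace equations},
arXiv:2305.08447.

\bibitem{SSV} B. Sciunzi, G. Spadaro and D. Vuono,
\emph{Global second order optimal regularity for the vectorial $p$-Laplacian},
arXiv:2502.17067.

\bibitem{SV} G. Spadaro and D. Vuono,
\emph{Second-order boundary estimates for solutions to a class of quasilinear elliptic
equations}, arXiv:2507.16402.

\bibitem{St70} E. M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, Princeton, 1970.

\bibitem{St81} E. M. Stein,
\emph{Editor's note: the differentiability of functions in $\R^n$},
Ann. of Math. (2) \textbf{113} (1981), 383--385.

\end{thebibliography}

\end{document}
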